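\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\vol}{\mathbf{vol}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{A Local Auction Algorithm for Multi-commodity Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Saranurak \cite{LS25} gave a local algorithm that either proves a $k$-commodity demand $b$ infeasible or routes it up to error $\epsilon\deg(v)$ per commodity at every vertex $v$, in $O(\epsilon^{-2}\log n\cdot(\|b\|_0+\epsilon^{-1}\|b\|_1))$ time. We give a short combinatorial proof of their theorem, which also improves the time to $O(\|b\|_0+\epsilon^{-3}\|b\|_1)$.

The proof does not use multiplicative weights. Vertices hold integer labels, each edge sells its capacity to the commodities with the largest label differences, and a vertex with too much error changes a label by one. A single potential grows in proportion to the work done, so a long run yields a certificate of infeasibility.
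\end{abstract}

\section{Introduction}

Maximum flow can now be computed exactly in almost-linear time~\cite{CKLPGS22}. With $k$ commodities, Sherman's algorithms~\cite{She13,She17} give a $(1+\epsilon)$-approximation on an undirected graph with $m$ edges in $\tilde O(km/\epsilon)$ time. The product $km$ is the number of flow variables, so a faster algorithm has to leave most pairs of an edge and a commodity untouched.

\emph{Local} algorithms do this: their cost is governed by the size of the demand, and they need not read the whole graph. For one commodity, local forms of blocking flow~\cite{OZ14} and push-relabel~\cite{HRW17,SW19} are standard tools for graph clustering and expander decomposition. The first local algorithm for many commodities is due to Li and Saranurak~\cite{LS25}. It runs in $O(\epsilon^{-2}\log n\cdot(\|b\|_0+\epsilon^{-1}\|b\|_1))$ time and is derived from Sherman's algorithm through Multiplicative Weights Update (MWU). We know of no other proof of their theorem.

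In this paper, we prove the theorem by an elementary argument, with a running time that no longer involves the size of the graph.

\begin{theorem}[Informal version of Theorem~\ref{thm:multi}]
Let $b$ be a $k$-commodity demand on a unit-capacity undirected graph. In deterministic $O(\|b\|_0+\epsilon^{-3}\|b\|_1)$ time, one can either certify that $b$ is infeasible, or find a feasible flow that misses the demand of each commodity at each vertex $v$ by at most $\epsilon\deg(v)$.
\end{theorem}

Their application to expanders follows by their reduction to expander routing.

\begin{theorem}\label{thm:expander}
Let $G$ be a $\phi$-expander and let $\epsilon\in(0,1)$. Suppose that each commodity $j\in[k]$ must send $d_j\ge0$ units from $s_j$ to $t_j$, and let $D=\sum_jd_j$. A deterministic algorithm either certifies that this demand is infeasible or routes it with congestion $1+\epsilon$, in time
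\[ (m+k+\epsilon^{-3}k^3D)\cdot\poly(1/\phi)\cdot2^{O(\sqrt{\log n\log\log n})}. \]
\end{theorem}

An additive $k$ is needed to read the input. It disappears into $\epsilon^{-3}k^3D$ when $D\ge\epsilon$, as the calculation in~\cite{LS25} implicitly assumes.

\subsection{Our Techniques}

The algorithm of~\cite{LS25} averages the flows from $O(\epsilon^{-2}\log n)$ rounds of MWU, and in every round it treats the small weights as zero. Its accuracy rests on an MWU theorem for approximate weights. Its locality needs a second argument, which converts large weights into large cumulative excess and then bounds the total excess by induction over rounds and edges.

We need neither argument. We keep a single flow, which is always feasible, and we return it only when every error is small. We give up when a fixed work budget runs out. Accuracy and locality therefore hold by construction, and what remains is to justify giving up. A step at a vertex $v$ costs $\deg(v)$ and raises a potential by $\Omega(\epsilon\deg(v))$ (Lemma~\ref{lem:progress}). When the budget runs out, the potential is so large that the labels, shifted toward zero, certify infeasibility (Lemma~\ref{lem:certificate}). Unlike the algorithm of~\cite{LS25}, ours is sequential, and we make no claim about parallel depth.

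Several ingredients have a history. Our potential is the Lagrangian dual of a flow problem with a small quadratic cost. Improving such a dual one vertex at a time is the relaxation method of Bertsekas, Hosein and Tseng~\cite{BHT87}; see~\cite{BE88} for the related auction algorithms. Fountoulakis, Wang and Yang~\cite{FWY20} gave a local method of this kind for one commodity without edge capacities. Their locality comes from labels that only increase, whereas ours move in both directions. Our rule for sharing an edge is an integer version of the quadratic balancing rule of Awerbuch and Leighton~\cite{AL93}, and Liu~\cite{Liu21} also routes by per-commodity heights. Correcting an arbitrary violated constraint goes back to Agmon~\cite{Agm54} and Motzkin and Schoenberg~\cite{MS54}, and paying for a step by progress proportional to the degree is familiar from local PageRank~\cite{ACL06}. The form of the certificate, and the idea of making it sparse by discarding small values, are taken from~\cite{LS25}. We discard only once, at the end.

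\subsection{Preliminaries}

Throughout, $G=(V,E)$ is an undirected graph with $n$ vertices, $m$ unit-capacity edges and no self-loops. Its edges are oriented arbitrarily. For $S\subseteq V$, we write $\vol(S)=\sum_{v\in S}\deg(v)$, and $\delta S$ is the number of edges between $S$ and $V\setminus S$.

A \emph{$k$-commodity flow} is a matrix $f\in\mathbb R^{E\times[k]}$, whose entry $f_j(u,v)$ is the signed amount of commodity $j$ sent from $u$ to $v$. It has \emph{congestion} $\kappa$ if $\sum_j|f_j(e)|\le\kappa$ on every edge $e$, and is \emph{feasible} if this holds with $\kappa=1$. Let $B$ be the incidence matrix, so that $(Bf_j)_v$ is the net amount of commodity $j$ leaving $v$. A \emph{source function} is any $b\in\mathbb R^{V\times[k]}$, and a \emph{demand} is one whose columns each sum to zero. The \emph{residual} of $f$ is $r=b-Bf$, and $f$ \emph{routes} $b$ if $r=0$. We call $b$ \emph{infeasible} if no feasible flow routes it. The quantities $\|b\|_0$ and $\|b\|_1$ are the number of nonzero entries and the sum of their absolute values. When $k=1$, we drop the subscript and write $b(S)=\sum_{v\in S}b(v)$.

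For $z\in\mathbb R^{V\times[k]}$, give each edge the \emph{length} $\ell_z(u,v)=\max_j|z_j(u)-z_j(v)|$. We call $z$ a \emph{certificate of infeasibility} if
\[ \langle z,b\rangle>\sum_{e\in E}\ell_z(e). \]

\begin{fact}
A source function that has a certificate of infeasibility is infeasible.
\end{fact}
\begin{proof}
If $f$ is feasible and $Bf=b$, then every $z$ satisfies
\[ \langle z,b\rangle=\sum_{(u,v)\in E}\sum_{j\in[k]}f_j(u,v)\,(z_j(u)-z_j(v))\le\sum_{e\in E}\ell_z(e).\qedhere \]
\end{proof}

If $b$ is nonzero at an isolated vertex, then a single entry $\pm1$ there is a certificate. We assume from now on that this does not happen.

The graph is accessed through its degrees and adjacency lists, and matrices are read and written as lists of nonzero entries. As is implicit in~\cite{LS25}, arithmetic and table access take constant time, and we do not pay for table entries that are never touched. Lazy initialization~\cite[Exercise~2.12]{AHU74} achieves this deterministically.

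\section{Local Auction Algorithm}

Fix an error parameter $\epsilon\in(0,1)$ and let $M=\lceil2/\epsilon\rceil$. All flow is sent in units of $1/M$.

\subsection{Single-commodity}

We first describe the case $k=1$, where the certificate can be taken to be a cut. The proof of the main theorem does not rely on this subsection.

\begin{theorem}[Local Auction: Single-commodity]\label{thm:single}
Given $G$, a source function $b\in\mathbb R^V$ and $\epsilon\in(0,1)$, a deterministic algorithm finds one of the following in $O(\|b\|_0+\epsilon^{-3}\|b\|_1)$ time:
\begin{enumerate}
\item A set $S\subseteq V$ with $|b(S)|>\delta S$ and $\vol(S)=O(\epsilon^{-1}\|b\|_1)$.
\item A feasible flow whose residual satisfies $|r(v)|\le\epsilon\deg(v)$ for all $v\in V$.
\end{enumerate}
\end{theorem}

Every vertex holds an integer label, initially $0$. An edge whose labels differ by $d$ sends $\min\{d,M\}/M$ flow toward the lower label. A vertex with $r(v)>\epsilon\deg(v)$ raises its label by one, and a vertex with $r(v)<-\epsilon\deg(v)$ lowers it by one. In the next subsection we show, for all $k$ at once, that this process soon yields either the desired flow or an integral certificate. The only step specific to $k=1$ is the usual passage from a certificate to a cut.

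\begin{lemma}[Level cuts]\label{lem:cut}
Given a certificate $z\in\mathbb Z^V$, we can find a subset $S$ of its support with $|b(S)|>\delta S$ in $O(\sum_v|z(v)|\deg(v))$ time.
\end{lemma}
\begin{proof}
For integers $t\ge1$, let $S_t=\{v:z(v)\ge t\}$ and $S_{-t}=\{v:z(v)\le-t\}$. Each edge $e$ crosses $S_t$ for exactly $\ell_z(e)$ indices $t\ne0$, so
\[ \sum_{t\ne0}|b(S_t)|\ge\sum_{t\ge1}\big(b(S_t)-b(S_{-t})\big)=\langle z,b\rangle>\sum_{e\in E}\ell_z(e)=\sum_{t\ne0}\delta S_t. \]
Hence some $S_t$ works. Trying all the nonempty ones takes time proportional to $\sum_{t\ne0}\vol(S_t)=\sum_v|z(v)|\deg(v)$.
\end{proof}

\subsection{Multi-commodity}

We now prove the main theorem.

\begin{theorem}[Local Auction: Multi-commodity]\label{thm:multi}
Given $G$, a source function $b\in\mathbb R^{V\times[k]}$ and $\epsilon\in(0,1)$, a deterministic algorithm finds one of the following in $O(\|b\|_0+\epsilon^{-3}\|b\|_1)$ time:
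\begin{enumerate}
\item A certificate of infeasibility $z\in\mathbb Z^{V\times[k]}$.
\item A feasible $k$-commodity flow whose residual satisfies $|r_j(v)|\le\epsilon\deg(v)$ for all $v\in V$, $j\in[k]$.
\end{enumerate}
\end{theorem}

The algorithm keeps integer \emph{labels} $y\in\mathbb Z^{V\times[k]}$, and the flow is decided by an auction on each edge. On edge $(u,v)$, commodity $j$ places one \emph{bid} of each of the values
\[ 1,\ 2,\ \ldots,\ |y_j(u)-y_j(v)|. \]
The $M$ highest bids on the edge \emph{win}, with ties going to older bids. If there are fewer than $M$ bids, they all win. Each winning bid of commodity $j$ sends $1/M$ flow of that commodity toward the endpoint with smaller $y_j$. The resulting flow $f$ is always feasible. Let $r=b-Bf$ be its residual.

\paragraph{Main Algorithm.}
Start with $y=0$, so that $f=0$, and with a work counter $W=0$. Repeat the following steps.
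\begin{enumerate}
\item Pick any pair $(v,j)$ with $|r_j(v)|>\epsilon\deg(v)$. If there is none, return $f$.\label{step:pick}
\item Add $\sign(r_j(v))$ to $y_j(v)$, and add $\deg(v)$ to $W$.\label{step:relabel}
\item If $W>2M^3\|b\|_1$, return $z=\sign(y)\cdot\max\{|y|-M^2,0\}$, computed entrywise.\label{step:stop}
\item Update the auctions on the edges at $v$, along with $f$ and $r$.\label{step:update}
\end{enumerate}
A flow returned in step~\ref{step:pick} meets the requirements of the theorem by definition.

\paragraph{Potential analysis.}
Let the \emph{revenue} $R(e)$ be the sum of the winning bids on $e$. It depends only on $y$, and so does the potential
\[ \Phi=\langle y,b\rangle-\frac1M\sum_{e\in E}R(e). \]

\begin{lemma}[Progress]\label{lem:progress}
After every execution of step~\ref{step:relabel}, we have $\Phi\ge W/M$.
\end{lemma}
\begin{proof}
Both sides start at $0$, so it suffices to show that step~\ref{step:relabel} raises $\Phi$ by at least $\deg(v)/M$. Negating $y$ and $b$ negates $f$ and $r$ but preserves the bids and $\Phi$. We may therefore assume that $r_j(v)>0$, so that $y_j(v)$ goes up by one. For this proof, pad each auction with infinitely many ownerless bids of value $0$, so that exactly $M$ bids always win.

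Fix an edge $e$ joining $v$ to some $u$. Before the step, let $d=|y_j(v)-y_j(u)|$, let $w$ be the number of winning bids of commodity $j$ on $e$, and let $x_e/M$ be the signed flow of $j$ from $v$ to $u$. These $w$ bids have values $d,d-1,\ldots,d-w+1$. We claim that the change in $R(e)$ is at most $x_e+1$.
\begin{itemize}
\item If $y_j(v)\ge y_j(u)$, then $x_e=w$ and the step adds a bid of value $d+1$. Some bid of value $d-w$ was losing, so every winner had value at least $d-w$. The new bid either loses or replaces one winner, so the change is at most $w+1$.
\item If $y_j(v)<y_j(u)$, then $x_e=-w$ and the step withdraws $j$'s bid of value $d$. If $w=0$, the revenue is unchanged. Otherwise this bid was winning, and a loser replaces it. That loser has value at most $d-w+1$, because a bid of this value was winning. So the change is at most $-w+1$.
\end{itemize}
Over the edges at $v$, the values $x_e/M$ sum to $(Bf_j)_v$. No other edge is affected, and $\langle y,b\rangle$ changes by $b_j(v)$. Since $\epsilon\ge2/M$, the change in $\Phi$ is at least
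\[ b_j(v)-(Bf_j)_v-\frac{\deg(v)}M=r_j(v)-\frac{\deg(v)}M\ge\frac{\deg(v)}M.\qedhere \]
\end{proof}

\paragraph{Infeasibility certificate.}
The potential resembles the quantity $\langle y,b\rangle-\sum_e\ell_y(e)$, which a certificate must make positive. They differ by at most $M/2$ per edge. Shifting the labels toward zero leaves few edges on which this loss has to be paid.

\begin{lemma}[Infeasibility certificate]\label{lem:certificate}
The matrix $z$ returned in step~\ref{step:stop} is a certificate of infeasibility, and the set $A=\{v:z_j(v)\ne0\text{ for some }j\}$ has $\vol(A)\le2M\|b\|_1$.
\end{lemma}
\begin{proof}
Each $v\in A$ was picked more than $M^2$ times, hence at least $M^2$ times before the last iteration. At that point $W$ was still at most $2M^3\|b\|_1$. This gives $\vol(A)\le2M\|b\|_1$.

Consider an edge $e$ and let $d=\ell_y(e)$. Some commodity bids $1,\ldots,d$ on $e$, so
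\[ R(e)\ge d+(d-1)+\cdots+(d-M+1)\ge M(d-M/2), \]
where any negative terms only weaken the bound. The map from $y$ to $z$ does not increase differences, so $\ell_z(e)\le d\le R(e)/M+M/2$. If $e$ has no endpoint in $A$, we have the better bound $\ell_z(e)=0\le R(e)/M$. Therefore
\[ \sum_{e\in E}\ell_z(e)\le\frac1M\sum_{e\in E}R(e)+\frac M2\vol(A)\le\frac1M\sum_{e\in E}R(e)+M^2\|b\|_1. \]
Every entry of $z$ is within $M^2$ of the same entry of $y$, so $\langle z,b\rangle\ge\langle y,b\rangle-M^2\|b\|_1$. Subtracting and applying Lemma~\ref{lem:progress}, we get
\[ \langle z,b\rangle-\sum_{e\in E}\ell_z(e)\ge\Phi-2M^2\|b\|_1\ge\frac WM-2M^2\|b\|_1>0.\qedhere \]
\end{proof}

\paragraph{Running time bound.}
It remains to check that $W$ measures the actual work.

\begin{lemma}\label{lem:time}
The algorithm runs in $O(\|b\|_0+M^3\|b\|_1)$ time.
\end{lemma}
\begin{proof}
On each edge, keep the bids in a doubly linked list from highest to lowest, with pointers to each bid and to the first bid of each value. Mark the winners, and store their number and a pointer to the last one. Step~\ref{step:update} inserts or deletes one bid on each edge at $v$. A new bid of value $1$ goes at the end of the list. A new bid of value $a>1$ goes just before the first bid of value $a-1$, which exists because the same commodity has one. The new bid wins exactly when there were fewer than $M$ winners or its successor was a winner. After an insertion or deletion, at most one other bid changes status, and it lies at the boundary between winners and losers. So each edge takes $O(1)$ time and changes $O(1)$ entries of $f$ and $r$.

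Also keep a doubly linked list of the pairs eligible in step~\ref{step:pick}. It is built from $r=b$ in $O(\|b\|_0)$ time and updated whenever an entry of $r$ changes. Every iteration but the last then takes $O(\deg(v))$ time, and these degrees sum to at most $2M^3\|b\|_1$. The last iteration skips step~\ref{step:update} and reads its output from the entries already touched.
\end{proof}

\paragraph{Final parameters.}
Since $M\le3/\epsilon$, Lemmas~\ref{lem:certificate} and~\ref{lem:time} prove Theorem~\ref{thm:multi}.

For Theorem~\ref{thm:single}, take $k=1$ and apply Lemma~\ref{lem:cut} if a certificate is returned. The resulting set lies in $A$, so its volume is at most $6\epsilon^{-1}\|b\|_1$. Each $v$ was picked at least $|z(v)|$ times before the last iteration, so the extra time is $O(\sum_v|z(v)|\deg(v))=O(M^3\|b\|_1)$.

\section{Multi-commodity Flow on an Expander}

The graph $G$ is a \emph{$\phi$-expander} if every $S\subseteq V$ has $\delta S\ge\phi\min\{\vol(S),\vol(V\setminus S)\}$. For completeness, we derive Theorem~\ref{thm:expander} by the reduction of~\cite{LS25}. It uses the same outside result as that paper: the routing algorithm of Chang, Huang and Su~\cite{CHS24}, in the sequential form recorded in~\cite[Section~3]{LS25}.

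\begin{theorem}[Expander Routing \cite{CHS24}]\label{thm:routing}
There is a factor $\gamma=\poly(1/\phi)\cdot2^{O(\sqrt{\log n\log\log n})}\ge1$ with the following property. Suppose we are given $p$ source-sink pairs with nonnegative amounts in a $\phi$-expander, and the pairs containing any vertex $v$ have total amount at most $\alpha\deg(v)$. Then a deterministic algorithm routes all the pairs simultaneously with congestion $\alpha\gamma$, in $(m+p)\gamma$ time.
\end{theorem}

Let $b_j$ be the demand that sends $d_j$ units from $s_j$ to $t_j$, so that $\|b\|_0\le2k$ and $\|b\|_1\le2D$. Apply Theorem~\ref{thm:multi} with error parameter $\tilde\epsilon=\epsilon/(k\gamma)$. This takes time $\tau=O(k+\epsilon^{-3}k^3\gamma^3D)$. If it returns a certificate, we are done.

Otherwise we have a feasible flow $f$ whose residual $r$ has $O(\tau)$ nonzero entries. Each column $r_j$ sums to zero. Repeatedly match a positive entry of $r_j$ with a negative one, by an amount that exhausts one of them. This splits $r_j$ into at most $\|r_j\|_0$ source-sink pairs, and those containing $v$ have total amount $|r_j(v)|\le\tilde\epsilon\deg(v)$. Theorem~\ref{thm:routing} with $\alpha=k\tilde\epsilon$ routes the pairs of all commodities together with congestion $k\tilde\epsilon\gamma=\epsilon$. Adding the flow of each pair to its commodity in $f$ routes $b$ with congestion $1+\epsilon$. The total time is $O((m+\tau)\gamma)=O((m+k+\epsilon^{-3}k^3D)\gamma^4)$, which proves Theorem~\ref{thm:expander}.

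\end{document}
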